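\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Fact}[Th]{Fact}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\Per}{Per}
\newcommand{\Z}{{\mathbb{Z}}}

\begin{document}
\title[Two powers in a Toeplitz system]{A short construction of Toeplitz systems distinguishing two powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasprzak proved that for distinct integers $k,l>1$ there is a regular Toeplitz system in which all ergodic averages along $l$-th powers converge, while one along $k$-th powers diverges. We give a short proof of this theorem, including its equidistribution statement. A single construction covers all pairs $(k,l)$, and no character sums are needed.
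\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $X$ and let $(a_m)$ be a sequence of integers. We are interested in whether the averages
\begin{equation}\label{avg}
\frac1N\sum_{m=1}^N F(T^{a_m}y)
\end{equation}
converge for all $F\in C(X)$ and all $y\in X$. If at a point $y$ they tend to $\int F\,d\mu$ for every $F$, the orbit $(T^{a_m}y)$ is said to be equidistributed with respect to $\mu$.

Pavlov \cite{Pavlov} showed that for sparse sequences $(a_m)$ convergence can fail even in minimal uniquely ergodic systems. Fr\k{a}czek, Kanigowski and Lema\'nczyk \cite{FKL} built a regular Toeplitz system in which it holds along the primes and fails along the squares. Kasprzak then separated any two sequences of powers.

\begin{Th}[\cite{Kasprzak}, Theorem 1.1]\label{main}
For any distinct integers $k,l>1$ there is a word $x\in\{0,1\}^{\Z}$ generating a regular Toeplitz system $X_x$ with the following properties.
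\begin{enumerate}
\item[(a)] The averages $\frac1N\sum_{m=1}^N F(\sigma^{m^l}y)$ converge for all $F\in C(X_x)$ and all $y\in X_x$.
\item[(b)] The averages $\frac1N\sum_{m=1}^N G(\sigma^{m^k}x)$, where $G(y)=(-1)^{y(0)}$, diverge.
\end{enumerate}
If in addition
\begin{equation}\label{star}
\text{$l$ is odd and some prime $q$ divides $k$ but not $l$,}
\end{equation}
then $x$ can be chosen so that also the following holds.
\begin{enumerate}
\item[(c)] For every $y\in X_x$ the orbit $(\sigma^{m^l}y)$ is equidistributed with respect to the unique $\sigma$-invariant probability measure on $X_x$.
\end{enumerate}
\end{Th}

The proof in \cite{Kasprzak}, which is the only earlier one we know, fills in the word $x$ in stages. The positions left unfilled at each stage must contain most $k$-th powers, but only a vanishing proportion of each translate of the $l$-th powers. This is a problem about power residues, and it is solved by two different constructions. For $k\nmid l$ one applies a convergence criterion from \cite{FKL}. For $k\mid l$ one needs a finer criterion, the Weil bound, and a tail estimate for the number of primes modulo which a residue is an $l$-th power.

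We avoid this problem by writing $0$ in almost every position, so that only the positions of the $1$s have to be controlled. The $1$s added at each stage form a finite set of $k$-th powers, repeated with a huge period. It is then enough to compare $k$-th and $l$-th powers as integers, where their different rates of growth tell them apart. Whether $k$ divides $l$ plays no role. Beyond basic congruences, the arithmetic we use consists of the elementary bound for the number of divisors and Dirichlet's theorem, which serves to choose the periods.

Several ingredients are borrowed. Obtaining regularity by confining the unfilled positions to power residues comes from \cite{Kasprzak}, which adapts \cite{FKL}. Lemma \ref{criterion} is a version of the periodic approximation argument in \cite[Theorem 6.8]{FKL} and \cite[Lemma 4.1 and Theorem 5.7]{Kasprzak}. Indicator functions of sparse sets are a known source of non-minimal counterexamples, see the introduction of \cite{FKL}. Counting the solutions of $j^k-i^k=d$ by the divisors of $d$ is a classical device.

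Section \ref{prelim} collects definitions and two standard facts. Section \ref{thinsec} contains the new step: after discarding a few $k$-th powers, the remaining ones rarely meet any translate of the $l$-th powers. We prove Theorem \ref{main} in Section \ref{mainsec}.

\section{Preliminaries and facts}\label{prelim}

From now on $k,l>1$ are fixed distinct integers. All intervals are intervals of integers.

\subsection{Toeplitz systems}
The shift on $\{0,1\}^{\Z}$ is given by $(\sigma y)(i)=y(i+1)$, and $X_x$ denotes the orbit closure of a word $x$. Put
\[
\Per_n(x)=\{a\in\Z: x\text{ is constant on }a+n\Z\}.
\]
The word $x$ and the system $X_x$ are \textit{Toeplitz} if the sets $\Per_{n_t}(x)$ cover $\Z$ for some positive integers $n_1\mid n_2\mid\cdots$. They are \textit{regular} if moreover the density of $\Per_{n_t}(x)$ tends to $1$. A regular Toeplitz system is minimal and uniquely ergodic, see \cite{Downarowicz}.

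\subsection{Divisors and power residues}

\begin{Fact}\label{divisors}
For every $\varepsilon>0$ the number $\tau(d)$ of positive divisors of $d\geqslant1$ is $O(d^\varepsilon)$.
\end{Fact}
\begin{proof}
If $d=\prod p^{e}$, then $\tau(d)/d^\varepsilon=\prod (e+1)/p^{e\varepsilon}$. The factors with $p\geqslant 2^{1/\varepsilon}$ are at most $1$. For each of the finitely many other primes the factor is a bounded function of $e$.
\end{proof}

\begin{Fact}\label{primes}
There is an infinite set $\mathcal P$ of primes with the following property. If $n$ is a product of $t$ distinct primes from $\mathcal P$, then at most $(2/3)^tn$ residues modulo $n$ are $k$-th powers, and under assumption (\ref{star}) the map $m\mapsto m^l$ permutes $\Z/n\Z$.
\end{Fact}
\begin{proof}
Fix a prime $q\mid k$ and let $\mathcal P$ consist of the odd primes $p\equiv1\pmod q$. If (\ref{star}) holds, take $q\nmid l$ and require also $p\equiv 2\pmod l$. In either case $\mathcal P$ is infinite by Dirichlet's theorem that every reduced residue class contains infinitely many primes.

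Modulo $p\in\mathcal P$ the number of $k$-th powers is at most $1+(p-1)/q\leqslant 2p/3$. Under (\ref{star}) we have $\gcd(p-1,l)=1$, so $m\mapsto m^l$ permutes $\Z/p\Z$. The Chinese remainder theorem finishes the proof.
\end{proof}

\section{Thin sets of $k$-th powers}\label{thinsec}

\begin{Def}
Let $H$ be a positive integer. A set $S\subset\Z$ is \textit{$H$-thin} if for all $a\in\Z$ and $N\geqslant 1$ we have
\[
\abs{\{m\in[1,N]: m^l+a\in S\}}\leqslant \frac NH+1.
\]
\end{Def}
Subsets and translates of an $H$-thin set are $H$-thin.

\begin{Lemma}\label{thin}
Fix $H$. For all large $J$ the set $\{1^k,2^k,\dots,J^k\}$ has an $H$-thin subset with at least $9J/10$ elements.
\end{Lemma}
\begin{proof}
Let $M=H\lceil J^{k/l}\rceil$ and
\[
D=\{u^l-v^l: 1\leqslant v<u\leqslant M,\ u-v<H\}.
\]
Then $|D|\leqslant HM=O(J^{k/l})$, and the elements of $D$ are at most $HlM^{l-1}=O(J^{k-k/l})$, with constants independent of $J$. Call $j\in[1,J]$ \textit{bad} if $j^k-i^k\in D$ for some $i\in[1,j-1]$. We claim that only $o(J)$ numbers are bad.

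If $k>l$, every bad $j$ satisfies $j^{k-1}\leqslant j^k-i^k=O(J^{k-k/l})=o(J^{k-1})$, so $j=o(J)$.

If $k<l$, note that a given $d\in D$ has at most $\tau(d)$ representations as $j^k-i^k$. Indeed, $h=j-i$ divides $d$, and $(i+h)^k-i^k$ is strictly increasing in $i$. By Fact \ref{divisors} there are $O(J^{k/l+\varepsilon})$ bad numbers for every $\varepsilon>0$, and the claim follows.

Let $S$ consist of the numbers $j^k$ with $j\in[1,J]$ not bad. Then $|S|\geqslant 9J/10$ for large $J$, and no difference of two elements of $S$ lies in $D$. Suppose that $m_1<\dots<m_r$ lie in $[1,N]$ and that all $m_i^l+a$ belong to $S$. We must show that $r-1\leqslant N/H$. If $N\leqslant M$, this holds because $m_{i+1}^l-m_i^l\notin D$ forces $m_{i+1}-m_i\geqslant H$. If $N>M$, it holds because
\[
(r-1)^l\leqslant (m_r-m_1)^l\leqslant m_r^l-m_1^l\leqslant J^k\leqslant (M/H)^l.\qedhere
\]
\end{proof}

\begin{Lemma}\label{periodic}
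If $S\subset[1,L]$ is $H$-thin, then so is $S+p\Z$ for every sufficiently large prime $p$.
\end{Lemma}
\begin{proof}
Let $p>L$ be prime, and take any $a$ and $N$. Points of different translates $S+ip$, $i\in\Z$, are more than $p-L$ apart. So if $N^l\leqslant p-L$, the numbers $m^l+a$ with $m\in[1,N]$ meet at most one of these translates, and that translate is $H$-thin.

Now let $N^l>p-L$. Each congruence $m^l+a\equiv s\pmod p$ has at most $l$ solutions modulo $p$. Hence the number of $m\in[1,N]$ with $m^l+a\in S+p\Z$ is at most
\[
lL\left(\frac Np+1\right)\leqslant lL\left(\frac1p+\frac1{(p-L)^{1/l}}\right)N.
\]
This is at most $N/H$ once $p$ is large in terms of $l$, $L$ and $H$.
\end{proof}

\section{Main result for all $k\ne l$}\label{mainsec}

Properties (a) and (c) will come from approximating $x$ by periodic words. We write
\[
A_NF(y)=\frac1N\sum_{m=1}^N F(\sigma^{m^l}y).
\]

\begin{Lemma}\label{criterion}
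Let $x,x_1,x_2,\ldots\in\{0,1\}^{\Z}$, where $x_t$ is $n_t$-periodic. Suppose that
\[
\delta_t:=\limsup_{N\to\infty}\,\sup_{a\in\Z}\frac1N\abs{\{m\in[1,N]: x(m^l+a)\ne x_t(m^l+a)\}}
\]
tends to $0$. Then $A_NF$ converges uniformly on $X_x$ for every $F\in C(X_x)$. If moreover $m\mapsto m^l$ permutes each $\Z/n_t\Z$, the limit is the constant $\int F\,d\mu$, for any $\sigma$-invariant probability measure $\mu$ on $X_x$.
\end{Lemma}
\begin{proof}
By uniform approximation and scaling, we may assume that $F$ is defined on $\{0,1\}^{\Z}$, depends only on the coordinates in some interval $[-C,C]$, and satisfies $|F|\leqslant1$. The sequence $m\mapsto F(\sigma^{m^l+a}x_t)$ is $n_t$-periodic, so $A_NF(\sigma^ax_t)$ is within $2n_t/N$ of $c_t(a):=A_{n_t}F(\sigma^ax_t)$. Also $F(\sigma^{m^l+a}x)=F(\sigma^{m^l+a}x_t)$ unless $x$ and $x_t$ differ at $m^l+a+i$ for some $i\in[-C,C]$. Therefore
\begin{equation}\label{approx}
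\limsup_{N\to\infty}\,\sup_{a\in\Z}\abs{A_NF(\sigma^ax)-c_t(a)}\leqslant 2(2C+1)\delta_t.
\end{equation}
Since $\delta_t\to0$, the sequence $(A_NF)$ is uniformly Cauchy on the orbit of $x$, and by continuity on $X_x$.

If $m\mapsto m^l$ permutes each $\Z/n_t\Z$, then $c_t(a)=\frac1{n_t}\sum_{i=1}^{n_t}F(\sigma^ix_t)$ does not depend on $a$. By (\ref{approx}) the continuous function $\lim_N A_NF$ is then constant on the orbit of $x$, hence on $X_x$. The constant is $\int F\,d\mu$, because $\int A_NF\,d\mu=\int F\,d\mu$ for all $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We recursively choose periods $n_t$ and $n_t$-periodic sets $E_t\subset U_t\subset\Z$, starting with $n_0=1$ and $U_0=\emptyset$. The set $E_t$ holds the $1$s added at stage $t$, and no later stage will add a $1$ inside $U_t$. We maintain the condition
\begin{equation}\label{small}
\abs{\{j\in[1,J]: j^k\in U_t\}}\leqslant \frac J{10}\quad\text{for all positive multiples $J$ of $n_t$.}
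\end{equation}

At stage $t\geqslant1$ take a multiple $J_t\geqslant 2^t$ of $n_{t-1}$ so large that Lemma \ref{thin} applies with $H=2^t$. From the set given by that lemma remove the elements of $U_{t-1}$. By (\ref{small}) for $t-1$, this leaves a $2^t$-thin set
\[
S_t\subset\{1^k,\dots,J_t^k\}\setminus U_{t-1}\quad\text{with}\quad |S_t|\geqslant \tfrac45J_t.
\]
Let $I_t=[-(2J_t)^k,(2J_t)^k]$. By Lemma \ref{periodic} there is a prime $p_t>10k2^t|I_t|$ in the set $\mathcal P$ of Fact \ref{primes} such that $S_t+p_t\Z$ is $2^t$-thin. Put
\[
n_t=n_{t-1}p_t,\qquad E_t=S_t+n_t\Z,\qquad U_t=U_{t-1}\cup(I_t+n_t\Z).
\]
To check (\ref{small}), note that $j^k\in I_s+n_s\Z$ confines $j$ to at most $k|I_s|$ residue classes modulo $p_s$, and that $\sum_{s\leqslant t}k|I_s|/p_s<1/10$. This completes the stage. The primes $p_t$ are distinct, since $p_t>J_t\geqslant n_{t-1}$.

Each $E_t$ is $2^t$-thin. As $U_{t-1}$ is $n_t$-periodic and $S_t\subset I_t\setminus U_{t-1}$, we have $E_t\subset U_t\setminus U_{t-1}$. Moreover, all integers within distance $2^t$ of $E_t$ lie in $I_t+n_t\Z\subset U_t$. Hence
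\begin{equation}\label{separated}
E_s\cap U_t=\emptyset\quad\text{and}\quad \operatorname{dist}(E_s,E_t)>2^t\qquad\text{for }s>t.
\end{equation}
Let $x$ be the indicator function of $\bigcup_{s\geqslant1}E_s$, and let $x_t$ be that of $\bigcup_{s\leqslant t}E_s$. The word $x_t$ is $n_t$-periodic and agrees with $x$ outside $\bigcup_{s>t}E_s$.

\medskip
\noindent\textit{The word $x$ is regular Toeplitz.}
Let $V_t$ be the set of integers outside $U_t$ that are $k$-th powers modulo $n_t$. It is $n_t$-periodic and contains $E_s$ for all $s>t$, so $\Z\setminus V_t\subset\Per_{n_t}(x)$. In particular $I_t\subset\Per_{n_t}(x)$, and these intervals cover $\Z$, so $x$ is Toeplitz. By Fact \ref{primes} the density of $V_t$ is at most $(2/3)^t$, so $x$ is regular.

\medskip
\noindent\textit{Proof of \textup{(a)} and \textup{(c)}.}
Fix $a$ and $N$, and consider the finitely many indices $s$ for which $E_s$ meets $\{m^l+a: m\in[1,N]\}$. By (\ref{separated}), all of them except the largest satisfy $2^s<N^l$, so there are at most $1+l\log_2N$ of them. Each such $E_s$ contains at most $2^{-s}N+1$ of the numbers $m^l+a$, being $2^s$-thin. Summing over those with $s>t$ gives
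\[
\abs{\{m\in[1,N]: x(m^l+a)\ne x_t(m^l+a)\}}\leqslant 2^{-t}N+1+l\log_2N.
\]
Thus Lemma \ref{criterion} applies with $\delta_t\leqslant2^{-t}$ and yields (a). Under (\ref{star}) the map $m\mapsto m^l$ permutes each $\Z/n_t\Z$ by Fact \ref{primes}, so the same lemma yields (c).

\medskip
\noindent\textit{Proof of \textup{(b)}.}
We have $x(j^k)=1$ for at least $|S_t|\geqslant\frac45J_t$ values of $j\in[1,J_t]$. Now let $j\in[1,2J_t]$ and $x(j^k)=1$. Since $j^k\in I_t\subset U_t$, it lies in no $E_s$ with $s>t$. So $j^k$ lies in $U_{t-1}$ or in $E_t\cap I_t$, and the latter set equals $S_t$ because $n_t>|I_t|$. By (\ref{small}) there are at most $\frac1{10}\cdot2J_t+J_t=\frac35\cdot 2J_t$ such $j$. As $G(\sigma^{j^k}x)=1-2x(j^k)$, for every $t$ we obtain
\[
\frac1{J_t}\sum_{j=1}^{J_t}G(\sigma^{j^k}x)\leqslant-\frac35
\qquad\text{and}\qquad
\frac1{2J_t}\sum_{j=1}^{2J_t}G(\sigma^{j^k}x)\geqslant-\frac15.
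\]
Since $J_t\to\infty$, the averages in (b) diverge.
\end{proof}

\end{document}
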